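\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Fullness of crossed products by random signs]{Fullness of crossed products:\\ an elementary proof by random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

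\begin{abstract}
Let $\sigma$ be an action of a discrete amenable group $\Gamma$ on a factor $M$ whose crossed product is a factor. Marrakchi proved that $M \rtimes_\sigma \Gamma$ is full exactly when $M$ is full and $\Gamma$ maps with finite kernel onto a discrete subgroup of $\Out(M)$. We give a short, self-contained proof of this theorem, and also of his fullness criterion for arbitrary groups. One fourth moment estimate replaces both the spectral gap theorems for full factors and the theorem of Popa, Shlyakhtenko and Vaes on free actions. The proof applies to factors of any type, with no separability assumption.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection*{Introduction}
A bounded net $(x_i)_i$ in a factor $M$ is \emph{centralizing} when $\|x_i\varphi-\varphi x_i\|\to 0$ for each $\varphi\in M_*$. The factor is \emph{full} \cite{Co74} when every such net admits scalars $\lambda_i$ with $x_i-\lambda_i\to 0$ strongly. Consider an action $\sigma:\Gamma\curvearrowright M$ of a discrete group, and write $\overline\sigma:\Gamma\to\Out(M)$ for the induced homomorphism. For a full $\II_1$ factor $M$, Jones \cite{Jo81} showed that $M\rtimes_\sigma\Gamma$ is full as soon as $\overline\sigma$ embeds $\Gamma$ as a discrete subgroup, and he obtained a converse for the group of integers. Marrakchi extended the sufficient condition to all types in \cite{Ma16}, and then settled the case of amenable groups.

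\begin{letterthm}[{\cite[Theorem A]{Ma18}}]\label{A}
Let a discrete amenable group $\Gamma$ act by $\sigma$ on a factor $M$, and assume that $M\rtimes_\sigma\Gamma$ is a factor. These two conditions are equivalent:
\begin{itemize}
\item[$(\rm i)$] The factor $M\rtimes_\sigma\Gamma$ is full.
\item[$(\rm ii)$] The factor $M$ is full, $\ker\overline\sigma$ is finite, and $\overline\sigma(\Gamma)$ is discrete in $\Out(M)$.
\end{itemize}
\end{letterthm}

The implication $(\rm ii)\Rightarrow(\rm i)$ is a special case of a criterion for arbitrary groups. Let $\Gamma$ act on $\beta\Gamma$ by conjugation, and consider the closed invariant subset
\[
\partial_\sigma\Gamma=\{z\in\beta\Gamma\setminus\Gamma\mid \lim_{g\to z}\overline\sigma(g)=1\},
\]
which is empty under condition $(\rm ii)$.

\begin{letterthm}[{\cite[Theorem B]{Ma18}}]\label{B}
Let a discrete group $\Gamma$ act by $\sigma$ on a full factor $M$, and assume that $M\rtimes_\sigma\Gamma$ is a factor. If no probability measure on $\partial_\sigma\Gamma$ is $\Gamma$-invariant, then $M\rtimes_\sigma\Gamma$ is full.
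\end{letterthm}

The purpose of this paper is to prove both theorems from the basic theory of von Neumann algebras alone.

In \cite{Ma18}, the implication $(\rm i)\Rightarrow(\rm ii)$ is deduced from the failure of strong ergodicity for actions of amenable groups. That statement is reduced to the case of free actions, due to Popa, Shlyakhtenko and Vaes \cite[Theorem 4.1]{PSV18}. The reduction uses local spectral gap \cite{Ma17}, the non-fullness of amenable $\II_1$ factors \cite{Co75} and the structure of type $\mathrm{III}$ ultrapowers \cite{AH12}. For outer actions and separable preduals, the implication also follows from the later work of Bannon, Marrakchi and Ozawa on co-amenable inclusions \cite{BMO19}, which goes through spectral gap, finite index subfactors and continuous cores. In the other direction, the proofs in \cite{Jo81, Ma16, Ma18}, and the extension to locally compact groups in \cite{MV22}, rest on the spectral gap characterization of fullness \cite{Co75, Ma16}.

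None of these results is used here. Spectral gap is needed to control almost central elements which are not uniformly bounded. We work instead with families $(a_k)_k$ such that $\sum_k a_k^2\le 1$. A random sum $\sum_k\pm a_k$ then has a bounded fourth moment, so it can simply be truncated (Lemma \ref{signs}). We apply this to two families. For Theorem \ref{A}, we take the square roots of the F\o lner averages of a partition of unity, and freeness of the action plays no role. For Theorem \ref{B}, we take the absolute values of the Fourier coefficients of a contraction.

The device of random sums is not new. Ioana and Vaes \cite{IV15} used it to study weak spectral gap for tracial inclusions, following an idea which they credit to Haagerup, and Lemma \ref{signs} is a version of their argument for states. Random signs and truncation also appear in \cite{AG26}. The square root of the F\o lner average of a single small projection occurs in the proof of \cite[Theorem 3.5]{Ma18}. We also keep from \cite{Ma18} the idea of letting $\Gamma$ act on an asymptotic relative commutant, and the construction of a measure on $\partial_\sigma\Gamma$ from Fourier coefficients. Our contribution is to show that Lemma \ref{signs}, applied to the two families above, is all that is needed. We do not reprove the stronger auxiliary statements \cite[Theorems 3.3 and 4.3]{Ma18}, apart from the tracial case of the first one.

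\tableofcontents

\section{Preliminaries}

\subsection*{Basic notations}
Let $M$ be a von Neumann algebra with unit ball $\Ball(M)$. For a normal state $\varphi$, set $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ and $\Var_\varphi(x)=\|x-\varphi(x)\|_\varphi^2\le\|x\|_\varphi^2$. Given a vector $\xi$ and a finite subset $S$ of a Hilbert $M$-$M$-bimodule, we write
\[
[x,\xi]=x\xi-\xi x \quad\text{and}\quad D_S(x)=\sum_{\xi\in S}\|[x,\xi]\|^2 .
\]
Both $\Var_\varphi$ and $D_S$ are positive quadratic forms on $M$. If $x=x^*$ and $f:\R\to\R$ is $1$-Lipschitz, then
\begin{equation}\label{lip}
\|[f(x),\xi]\|\le\|[x,\xi]\|.
\end{equation}
Indeed, the left and right multiplications by $x$ are commuting self-adjoint operators $L$ and $R$, so that $(f(L)-f(R))^2\le(L-R)^2$.

\subsection*{Standard form}
We write $\rL^2(M)$ for the standard bimodule \cite{Ha73}, $\xi\mapsto\xi^*$ for its involution, and $\xi_\varphi$ for the positive vector representing $\varphi\in M_*^+$. The Powers--St\o rmer inequality reads
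\[
\|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|\le\|\xi_\varphi-\xi_\psi\|\,\|\xi_\varphi+\xi_\psi\|.
\]
For positive elements $a,b$ of a tracial algebra, it gives $\|a-b\|_2^2\le\|a^2-b^2\|_1$.

For $y\in M$ and $\xi=\xi^*\in\rL^2(M)$, we have
\begin{equation}\label{abs}
\|[\,|y|,\xi]\|^2+\|[\,|y^*|,\xi]\|^2\le 2\|[y,\xi]\|^2 .
\end{equation}
As in \cite[Proposition 3.1]{Ma16}, this is just \eqref{lip} for the absolute value function, the matrix $\left(\begin{smallmatrix}0&y^*\\ y&0\end{smallmatrix}\right)$ and the vector $\left(\begin{smallmatrix}\xi&0\\ 0&\xi\end{smallmatrix}\right)$.

\subsection*{Full factors and outer automorphisms}
A bounded net $(x_i)_{i\in I}$ is centralizing if and only if $\|[x_i,\xi]\|\to0$ for all $\xi\in\rL^2(M)$. Indeed, the two conditions define unital $\rC^*$-subalgebras of $\ell^\infty(I,M)$, and these have the same unitaries by the Powers--St\o rmer inequality. Since $(x_ia-ax_i)\xi=[x_i,a\xi]-a[x_i,\xi]$, a centralizing net satisfies $x_ia-ax_i\to0$ strongly for all $a\in M$.

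If $M$ is a factor, the weak$^*$ cluster points of such a net are therefore scalar, and $x_i-\varphi(x_i)\to0$ weak$^*$ for any normal state $\varphi$. Thus \emph{$M$ is full if and only if every weak$^*$-null centralizing net is strongly null}. In that case, $\Var_\varphi(x_i)\to0$ for every centralizing net. We will use the following restatement.

\begin{lem}\label{full}
Let $M$ be a full factor with a normal state $\varphi$. Let $X\subset\rL^2(M)$ be stable under scalar multiplication and have dense linear span. For every $\varepsilon>0$, there is a finite set $S\subset X$ such that
\begin{equation}\label{weak}
\Var_\varphi(x)\le\varepsilon^2+D_S(x)\quad\text{for all }x\in\Ball(M).
\end{equation}
\end{lem}
\begin{proof}
Otherwise, choose a counterexample $x_S$ for each $S$. Then $\Var_\varphi(x_S)>\varepsilon^2$ and $D_S(x_S)\le1$. For $\xi\in X$, we get $\|[x_S,\xi]\|\le 1/n$ as soon as $n\xi\in S$. So the net $(x_S)_S$ is centralizing, which contradicts fullness.
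\end{proof}

The group $\Aut(M)$ carries the $u$-topology, that is, the topology of pointwise norm convergence on $\rL^2(M)$. We give $\Out(M)=\Aut(M)/\Inn(M)$ the quotient topology. For $S\subset\rL^2(M)$ finite, let $\mathcal V_S\subset\Out(M)$ be the image of
\[
\Big\{\theta\in\Aut(M)\;\Big|\;\sum_{\xi\in S}\|\theta(\xi)-\xi\|^2<1\Big\}.
\]
The sets $\mathcal V_S$ form a basis of neighborhoods of $1$.

When $M$ is full, $\Inn(M)$ is closed, so that $\Out(M)$ is Hausdorff \cite{Co74}. To see this without separability, suppose that $\Ad(v_i)\to\theta$. The net $(v_i^*v_j)_{(i,j)}$ is centralizing, so $|\varphi(v_i^*v_j)|\to1$ for any normal state $\varphi$. Hence a weak$^*$ cluster point $v$ of $(v_j)_j$ is nonzero. It satisfies $va=\theta(a)v$ for all $a\in M$, and so $\theta$ is inner.

\subsection*{Crossed products}
Let $N=M\rtimes_\sigma\Gamma$, with canonical unitaries $u_g$ and conditional expectation $\rE:N\to M$. Normal states on $M$ are always extended to $N$ by composing with $\rE$. We have
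\[
\rL^2(N)=\bigoplus_{g\in\Gamma}u_g\rL^2(M),\qquad u_g\xi u_g^*=\sigma_g(\xi)\quad\text{for }\xi\in\rL^2(M).
\]
In particular, a bounded net $(x_i)_i$ in $N$ is strongly null once $\|x_i\|_\varphi\to0$ for all normal states $\varphi$ on $M$. The automorphisms in the class $\overline\sigma(g)$ are those implemented by the unitaries of $u_gM$, so
\begin{equation}\label{nbhd}
\overline\sigma(g)\in\mathcal V_S\iff D_S(w)<1\text{ for some unitary }w\in u_gM.
\end{equation}

For $x\in N$, put $x^g=u_g\rE(u_g^*x)\in u_gM$. Note that $|x^g|$ and $|(x^g)^*|$ belong to $M$. For $\xi\in\rL^2(M)$, the components of $x\xi$ and $\xi x$ in $u_g\rL^2(M)$ are $x^g\xi$ and $\xi x^g$. Hence
\begin{equation}\label{fourier}
\begin{gathered}
\sum_g|x^g|^2=\rE(x^*x),\qquad \sum_g|(x^g)^*|^2=\rE(xx^*),\\
\sum_g\|[x^g,\xi]\|^2=\|[x,\xi]\|^2 .
\end{gathered}
\end{equation}
We call a bounded net $(x_i)_i$ in $N$ \emph{$M$-centralizing} if $\|[x_i,\xi]\|\to0$ for all $\xi\in\rL^2(M)$.

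\subsection*{Random signs}
The next lemma is the main tool of the paper; compare with \cite{IV15}. Its point is that the error term does not depend on the size of the family.

\begin{lem}\label{signs}
Let $M$ be a von Neumann algebra with a normal state $\varphi$, let $S$ be a finite subset of a Hilbert $M$-$M$-bimodule, and let $\varepsilon>0$. Assume that \eqref{weak} holds. Then every family $(a_k)_k$ of self-adjoint elements of $M$ with $\sum_ka_k^2\le1$ satisfies
\[
\sum_k\Var_\varphi(a_k)\le8\varepsilon+2\sum_kD_S(a_k).
\]
\end{lem}
\begin{proof}
We may assume that the family is finite. Put $b=\sum_ka_k^2$ and $s=\sum_kr_ka_k$, where the $r_k$ are independent uniform signs. Then $s^2=b+\sum_{k<l}r_kr_l(a_ka_l+a_la_k)$. Using $(c+c^*)^2\le2(cc^*+c^*c)$, we get
\[
\mathbb E(s^4)=b^2+\sum_{k<l}(a_ka_l+a_la_k)^2\le b^2+2\sum_ka_kba_k\le3 .
\]
Let $t=f(s)$, where $f$ is the nearest point projection of $\R$ onto $[-\varepsilon^{-1/2},\varepsilon^{-1/2}]$. Then $(s-t)^2\le\varepsilon s^4$. Applying \eqref{weak} to $\varepsilon^{1/2}t$ and then \eqref{lip}, we find $\Var_\varphi(t)\le\varepsilon+D_S(s)$. Therefore
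\[
\Var_\varphi(s)\le2\Var_\varphi(t)+2\|s-t\|_\varphi^2\le2\varepsilon+2D_S(s)+2\varepsilon\varphi(s^4).
\]
Now take expectations, noting that $\mathbb E(Q(s))=\sum_kQ(a_k)$ for every quadratic form $Q$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We use strong ergodicity in the following quantitative form. It agrees with the usual notion by the argument of Lemma \ref{full}.

\begin{df}
Let $P$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A trace preserving action $\alpha:\Gamma\curvearrowright(P,\tau)$ is \emph{strongly ergodic} if for every $\varepsilon>0$, there are a finite set $K\subset\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{se}
\Var_\tau(x)\le\varepsilon^2+\kappa\sum_{g\in K}\|\alpha_g(x)-x\|_2^2\quad\text{for all }x\in\Ball(P).
\end{equation}
\end{df}

Here is a direct proof of the tracial case of \cite[Theorem 3.3]{Ma18}.

\begin{thm}\label{amenable}
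If a discrete amenable group $\Gamma$ has a strongly ergodic trace preserving action $\alpha$ on $(P,\tau)$, then $P$ is finite dimensional.
\end{thm}
\begin{proof}
By \eqref{se}, the $\alpha$-invariant elements are scalar. Suppose first that $P$ has a minimal projection. Its central support $z$ is a minimal central projection, and $Pz$ is a matrix algebra. The distinct translates of $z$ are orthogonal and have the same trace, so there are finitely many of them. Their sum is invariant, hence equal to $1$, and $P$ is finite dimensional.

It remains to rule out the case where $P$ is diffuse. Let $F\subset\Gamma$ be finite and nonempty. Write $1=\sum_kp_k$ with projections $p_k$ of trace $\frac1{2|F|}$, and put
\[
a_k=\Big(\frac1{|F|}\sum_{h\in F}\alpha_h(p_k)\Big)^{1/2}.
\]
Then $\sum_ka_k^2=1$. The support $\bigvee_{h\in F}\alpha_h(p_k)$ of $a_k$ has trace at most $\frac12$, so $\tau(a_k)^2\le\frac12\tau(a_k^2)$ by the Cauchy--Schwarz inequality. Thus $\sum_k\Var_\tau(a_k)\ge\frac12$. On the other hand, for every $g\in\Gamma$,
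\[
\sum_k\|\alpha_g(a_k)-a_k\|_2^2\le\sum_k\|\alpha_g(a_k^2)-a_k^2\|_1\le\sum_k\frac{|gF\triangle F|}{|F|}\tau(p_k)=\frac{|gF\triangle F|}{|F|}.
\]

Take $K$ and $\kappa$ as in \eqref{se} for $\varepsilon=\frac1{32}$. This inequality is \eqref{weak} for the subset $S=\{\kappa^{1/2}u_g\mid g\in K\}$ of $\rL^2(P\rtimes_\alpha\Gamma)$. So Lemma \ref{signs} gives
\[
\frac12\le\frac14+2\kappa\sum_{g\in K}\frac{|gF\triangle F|}{|F|}.
\]
As $K$ and $\kappa$ do not depend on $F$, this contradicts the F\o lner condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Under $(\rm ii)$, some neighborhood of $1$ in $\Out(M)$ has finite preimage in $\Gamma$, so $\partial_\sigma\Gamma=\emptyset$. Thus $(\rm ii)\Rightarrow(\rm i)$ follows from Theorem \ref{B}, which is proved independently in the next section.

Assume now that $N=M\rtimes_\sigma\Gamma$ is full and that $(\rm ii)$ fails. We construct an action which contradicts Theorem \ref{amenable}.

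\smallskip
\emph{Step 1. There are a weak$^*$-null $M$-centralizing net $(y_j)_{j\in J}$ in $N$, a normal state $\varphi$ on $M$ and $\delta>0$ such that $\|y_j\|_\varphi\ge\delta$ for all $j$.}

If $M$ is not full, it contains a weak$^*$-null centralizing net which is not strongly null, and we pass to a subnet. If $M$ is full, then $\Out(M)$ is Hausdorff, so the failure of $(\rm ii)$ forces every set $\overline\sigma^{-1}(\mathcal V_S)$ to be infinite. By \eqref{nbhd}, for each pair $j=(S,K)$ of finite sets $S\subset\rL^2(M)$ and $K\subset\Gamma$, we can choose $g_j\notin K$ and a unitary $y_j\in u_{g_j}M$ with $D_S(y_j)<1$. This net is $M$-centralizing, as in the proof of Lemma \ref{full}. It is weak$^*$-null because $g_j$ leaves every finite set. Any $\varphi$ works, with $\delta=1$.

\smallskip
\emph{Step 2. Construction of $\alpha:\Gamma\curvearrowright(P,\tau)$.}

Let $I=J\times\{1,2,\dots\}$ with the product order, and let $\omega$ be an ultrafilter on $I$ containing all the sets $\{i\mid i\ge i_0\}$. The $M$-centralizing nets indexed by $I$ form a unital $\rC^*$-algebra $A\subset\ell^\infty(I,N)$. Since $u_g\rL^2(M)u_g^*=\rL^2(M)$, the group $\Gamma$ acts on $A$ by $\alpha_g(x)=(u_gx_iu_g^*)_i$.

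For $x\in A$, the net $(\rE(x_i))_i$ is centralizing in $M$ by \eqref{fourier}. Its weak$^*$ limit along $\omega$ is therefore a scalar, which we call $\tau(x)$. Then $\tau$ is a state on $A$, and it is $\alpha$-invariant because $\rE\circ\Ad(u_g)=\sigma_g\circ\rE$. For all $\xi\in\rL^2(M)$, we have
\begin{equation}\label{trace}
\lim_{i\to\omega}\|x_i\xi\|^2=\tau(x^*x)\|\xi\|^2\quad\text{and}\quad\lim_{i\to\omega}\|\xi x_i\|^2=\tau(xx^*)\|\xi\|^2 .
\end{equation}
These two limits agree, so $\tau$ is a trace. Let $P$ be the von Neumann algebra generated by $A$ in the GNS representation of $\tau$. Then $\tau$ extends to a faithful normal trace on $P$, and $\alpha$ extends to a trace preserving action.

\smallskip
\emph{Step 3. The algebra $P$ is infinite dimensional.}

Let $i=(j,m)\in I$. Since the net of Step 1 is weak$^*$-null, we can choose inductively $j_1(i),j_2(i),\ldots\ge j$ such that $|\varphi(y_{j_k(i)}^*y_{j_n(i)})|\le1/m$ whenever $k<n$. For each $n$, the net $w_n=(y_{j_n(i)})_{i\in I}$ belongs to $A$. We have $\tau(w_n^*w_n)\ge\delta^2$, and $\tau(w_k^*w_n)=0$ for $k<n$.

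\smallskip
\emph{Step 4. The action $\alpha$ is strongly ergodic.}

Given $\varepsilon>0$, apply Lemma \ref{full} to $N$, the state $\varphi$ and $X=\bigcup_gu_g\rL^2(M)$. We obtain a set $S=\{u_{g_1}\xi_1,\dots,u_{g_r}\xi_r\}$ with $\xi_l\in\rL^2(M)$. Let $x\in\Ball(A)$. For $g\in\Gamma$ and $\xi\in\rL^2(M)$, the identity
\[
[x_i,u_g\xi]=u_g(u_g^*x_iu_g-x_i)\xi+u_g[x_i,\xi]
\]
and \eqref{trace} show that $\lim_{i\to\omega}\|[x_i,u_g\xi]\|=\|\alpha_g(x)-x\|_2\|\xi\|$. Passing to the limit in \eqref{weak} thus gives
\[
\Var_\tau(x)\le\varepsilon^2+\sum_{l=1}^r\|\xi_l\|^2\,\|\alpha_{g_l}(x)-x\|_2^2 .
\]
By the Kaplansky density theorem, this holds for all $x\in\Ball(P)$. Hence $\alpha$ is strongly ergodic. Together with Step 3, this contradicts Theorem \ref{amenable}.
\end{proof}

\section{Proof of Theorem \ref{B}}

The following consequence of Lemma \ref{signs} takes the place of spectral gap.

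\begin{lem}\label{families}
Let $M$ be a full factor with a normal state $\varphi$. For each $i$ in a directed set, let $(a_{i,k})_k$ be a family of positive elements of $M$ with $\sum_ka_{i,k}^2\le1$. If $\sum_k\|[a_{i,k},\xi]\|^2\to0$ for all $\xi\in\rL^2(M)$, then
\[
\sum_k\big\|(a_{i,k}-\|a_{i,k}\|_\varphi)\xi\big\|^2\to0\quad\text{for all }\xi\in\rL^2(M).
\]
\end{lem}
\begin{proof}
We may assume that $\|\xi\|=1$. Let $\psi=\langle\,\cdot\,\xi,\xi\rangle$ and $\chi=\frac12(\varphi+\psi)$. Lemmas \ref{full} and \ref{signs} give $\limsup_i\sum_k\Var_\chi(a_{i,k})\le8\varepsilon$ for every $\varepsilon>0$, so this sum tends to $0$. For $a\ge0$, we have $\big|\|a\|_\varphi-\chi(a)\big|\le\|a-\chi(a)\|_\varphi$, and therefore
\[
\big\|(a-\|a\|_\varphi)\xi\big\|^2\le\big(\|a-\chi(a)\|_\psi+\|a-\chi(a)\|_\varphi\big)^2\le4\Var_\chi(a).\qedhere
\]
\end{proof}

We also need a routine fact on polar decompositions.

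\begin{lem}\label{polar}
For every element $a$ of a factor $M$, there is a sequence of unitaries $v_n\in M$ such that $v_n|a|\to a$ and $v_n^*|a^*|\to a^*$ strongly.
\end{lem}
\begin{proof}
Let $a=v|a|$ be the polar decomposition, $p=v^*v$ and $q=vv^*$. If $p$ is finite, then $1-p\sim1-q$ and $v$ extends to a unitary. Otherwise $p$ is properly infinite, so there are projections $e_n\uparrow p$ with $p-e_n\sim p$. Then also $q-ve_nv^*\sim q$, whence $1-e_n\sim1\sim1-ve_nv^*$. So $ve_n$ extends to a unitary $v_n$. We have $v_np\to v$ and $v_n^*q\to v^*$ strongly, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(x_i)_{i\in I}$ be a weak$^*$-null centralizing net in the unit ball of $N=M\rtimes_\sigma\Gamma$, and let $\varphi$ be a normal state on $M$. Put $\lambda_i^g=\|x_i^g\|_\varphi$. We must show that $\|x_i\|_\varphi^2=\sum_g(\lambda_i^g)^2$ tends to $0$.

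\smallskip
\emph{Step 1. For all $\xi\in\rL^2(M)$, we have}
\begin{equation}\label{scalar}
\sum_g\big\|(|x_i^g|-\lambda_i^g)\xi\big\|^2+\sum_g\big\|\xi(|(x_i^g)^*|-\lambda_i^g)\big\|^2\to0 .
\end{equation}

Self-adjoint vectors span $\rL^2(M)$. So by \eqref{abs}, used in $N$, and \eqref{fourier}, both families $(|x_i^g|)_g$ and $(|(x_i^g)^*|)_g$ satisfy the hypotheses of Lemma \ref{families}. This gives \eqref{scalar} with $\mu_i^g=\|(x_i^g)^*\|_\varphi=\|\xi_\varphi x_i^g\|$ in place of $\lambda_i^g$ in the second sum. The difference is negligible, since
\[
\sum_g|\lambda_i^g-\mu_i^g|^2\le\sum_g\|[x_i^g,\xi_\varphi]\|^2=\|[x_i,\xi_\varphi]\|^2\to0 .
\]

\smallskip
\emph{Step 2. For each $g\in\Gamma$, we have $\lambda_i^g\to0$.}

The net of contractions $y_i=x_i^g$ is weak$^*$-null and $M$-centralizing. The products $y_i^*y_j$ lie in $M$ and form a centralizing net indexed by $I\times I$. Along this directed set, the fullness of $M$ and \eqref{scalar} give
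\begin{align*}
|\varphi(y_i^*y_j)|&=\|y_i^*y_j\xi_\varphi\|+o(1)=\|y_i^*\xi_\varphi y_j\|+o(1)\\
&=\big\|y_i^*\xi_\varphi|y_j^*|\big\|+o(1)=\mu_i^g\lambda_j^g+o(1)=\lambda_i^g\lambda_j^g+o(1).
\end{align*}
For fixed $i$, the left-hand side tends to $0$ as $j\to\infty$. Taking the upper limit first in $j$ and then in $i$, we get $(\limsup_i\lambda_i^g)^2=0$.

\smallskip
\emph{Step 3. For each finite set $S\subset\rL^2(M)$, we have $\sum_{\overline\sigma(g)\notin\mathcal V_S}(\lambda_i^g)^2\to0$.}

Fix $i$ and $g$ with $\overline\sigma(g)\notin\mathcal V_S$, and write $y=x_i^g$ and $\lambda=\lambda_i^g$. Lemma \ref{polar}, applied to $u_g^*y$, provides unitaries $w_n=u_gv_n\in u_gM$ such that $w_n|y|\to y$ and $w_n^*|y^*|\to y^*$ strongly. For $\xi\in S$, we have
\[
\lambda[w_n,\xi]=w_n(\lambda-|y|)\xi+\big(w_n|y|\xi-\xi|y^*|w_n\big)+\xi(|y^*|-\lambda)w_n,
\]
and the middle term converges to $[y,\xi]$. Since $D_S(w_n)\ge1$ by \eqref{nbhd}, we obtain
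\[
\lambda^2\le3\sum_{\xi\in S}\Big(\|(|y|-\lambda)\xi\|^2+\|[y,\xi]\|^2+\|\xi(|y^*|-\lambda)\|^2\Big).
\]
The claim follows by summing over these $g$ and using \eqref{scalar} and \eqref{fourier}.

Under condition $(\rm ii)$ of Theorem \ref{A}, some $\overline\sigma^{-1}(\mathcal V_S)$ is finite, and Steps 2 and 3 already finish the proof. In general, one more step is needed.

\smallskip
\emph{Step 4. For each $h\in\Gamma$, we have $\sum_g|\lambda_i^{hgh^{-1}}-\lambda_i^g|^2\to0$.}

Consider the unit vector $\eta=u_h^*\xi_\varphi u_h\in\rL^2(M)$. Since $(x_i)_i$ is centralizing in $N$, we have
\[
\sum_g\big|\|x_i^g\eta\|-\lambda_i^{hgh^{-1}}\big|^2\le\sum_g\|u_hx_i^gu_h^*-x_i^{hgh^{-1}}\|_\varphi^2=\|u_hx_iu_h^*-x_i\|_\varphi^2\to0 .
\]
We also have $\sum_g\big|\|x_i^g\eta\|-\lambda_i^g\big|^2\to0$ by \eqref{scalar}, and the claim follows.

\smallskip
To conclude, view $m_i=\sum_g(\lambda_i^g)^2\delta_g$ as a measure on $\beta\Gamma$, of total mass $\|x_i\|_\varphi^2\le1$. Let $m$ be a weak$^*$ cluster point of $(m_i)_i$. It is conjugation invariant by Step 4 and the Cauchy--Schwarz inequality. By Steps 2 and 3, it vanishes on the clopen sets $\{g\}$ and $\overline{\Gamma\setminus\overline\sigma^{-1}(\mathcal V_S)}$. These sets cover the complement of $\partial_\sigma\Gamma$, so $m$ is supported on $\partial_\sigma\Gamma$. By assumption, this forces $m=0$. Hence $\|x_i\|_\varphi\to0$, and $N$ is full.
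\end{proof}

\end{document}
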